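\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\calclayout

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\HBC}{H^{1,1}_{\rm BC}}
\newcommand{\hBC}{h^{1,1}_{\rm BC}}
\newcommand{\cBC}{c_{\rm BC}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Bott--Chern complexity and logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hacon, Moraga, and Y\'a\~nez proved that a non-projective log canonical K\"ahler pair $(X,B)$ with $-(K_X+B)$ nef has Bott--Chern complexity at least three, and that equality forces the base of the MRC fibration to be a singular K3 surface. We give a direct proof which does not use the minimal model program. It rests on one inequality: a holomorphic $p$-form on a resolution of $X$ forces the complexity to be at least $p$. The proof also shows that, in the case of equality, the map to the K3 surface is a morphism on $X$ itself.
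\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The boundary of a log Calabi--Yau pair cannot be too large. Write $|B|$ for the sum of the coefficients of a divisor $B$. If $(X,B)$ is a $\qq$-factorial projective log canonical pair with $-(K_X+B)$ nef, then its \emph{complexity} $\dim X+\rho(X)-|B|$ is non-negative, and $X$ is toric when it is less than one. This was conjectured by Shokurov and proved by Brown, McKernan, Svaldi, and Zong~\cite{BMSZ18}.

In~\cite{HMY25}, Hacon, Moraga, and Y\'a\~nez consider the K\"ahler analogue
\[
\cBC(X,B):=\dim X+\hBC(X)-|B|,
\]
called the \emph{Bott--Chern complexity}, and show that it detects projectivity. The purpose of this article is to give a simpler proof of their main theorem.

\begin{theorem}[{cf.~\cite[Theorem 1.1]{HMY25}}]\label{thm:main}
Let $(X,B)$ be a log canonical pair with $-(K_X+B)$ nef, where $X$ is a $\qq$-factorial compact K\"ahler variety.
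\begin{enumerate}
\item If $\cBC(X,B)<3$, then $X$ is projective.
\item If $\cBC(X,B)=3$ and $X$ is not projective, then the MRC fibration of $X$ is represented by a morphism $g\colon X\to W$ onto a singular non-projective K3 surface with $\rho(W)=0$ and $\hBC(W)=1$.
\end{enumerate}
\end{theorem}

\begin{remark}
This is slightly stronger than the original statement. In~\cite{HMY25}, the variety $X$ is assumed to be strongly $\qq$-factorial, and the morphism to $W$ is obtained on another bimeromorphic model. The additional assertion made there, that the general fiber is toric, is recovered in Remark~\ref{rem:toric}.
\end{remark}

The proof in~\cite{HMY25} first bounds the dimension of the base of the MRC fibration. This uses dlt modifications and the positivity of relative canonical classes~\cite{HP24}, Ou's characterization of uniruledness~\cite{Ou25}, and the theorem of~\cite{BMSZ18} on the fibers. The argument is completed by a relative projectivity criterion~\cite{CH24}, the canonical bundle formula for generalized pairs, and three runs of the minimal model program. Our proof of Theorem~\ref{thm:main} uses none of these results. We deduce it from the following inequality.

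\begin{theorem}\label{thm:forms}
Let $(X,B)$ be as in Theorem~\ref{thm:main}, and let $r$ be the dimension of the span of the components of $B$ in $\HBC(X)$. If a resolution of $X$ carries a non-zero holomorphic $p$-form, then
\[
\dim X+r-|B|\geq p.
\]
\end{theorem}

For $p=0$, this is the non-negativity of the complexity. If $X$ is not projective, then we may take $p=2$ and we have $r<\hBC(X)$. This proves Theorem~\ref{thm:main}.(1).

To prove Theorem~\ref{thm:forms}, we list the components of $B$ by increasing degree. Every linear relation among their classes gives a logarithmic $1$-form. We multiply the $p$-form by these $1$-forms in order, skipping those that would make the product zero. The Bochner formula bounds the degree of the divisor of each partial product, and summation by parts turns these bounds into a bound for $|B|$. In the case of equality, the full product is a logarithmic volume form, and its dual vector fields sweep out the fibers of the MRC fibration. The main external inputs are the theorems of Yau and Ko\l odziej on the Monge--Amp\`ere equation and, for part (2), the Fujiki--Lieberman theorem and the classification of surfaces. They are recalled in Section~\ref{sec:prelim}.

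Several ingredients have precedents. The degree bound, Lemma~\ref{lem:degree}, is a variant of the generic nefness of tangent sheaves; see~\cite{Ou17} for projective pairs and~\cite{Cao13,FGSW26} for the K\"ahler setting. We prove it in full by the method of Enoki~\cite{Eno88}, as developed by Cao~\cite{Cao13}, Guenancia~\cite{Gue16}, and Guenancia--Taji~\cite{GT22}. Zhu~\cite{Zhu25} uses logarithmic $1$-forms, through the quasi-Albanese morphism, to bound the complexity of the reduced part of the boundary of a projective pair with $\kappa(K_X+B)=0$. The passage from logarithmic forms to a group action is in the spirit of Winkelmann~\cite{Win04}. To our knowledge, Theorem~\ref{thm:forms} and the ordering argument that handles fractional coefficients are new.

\section{Preliminaries}\label{sec:prelim}

Varieties are reduced and irreducible complex spaces. For singularities of pairs we follow~\cite{KM98}. Resolutions are taken to be projective morphisms, so a resolution of a compact K\"ahler variety is a compact K\"ahler manifold. We set $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$ and normalize Ricci forms to represent $c_1$. A divisor $D$ is identified with its current of integration, and $[D]$ denotes its class.

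\subsection{K\"ahler varieties}
This subsection collects some standard facts on Bott--Chern classes. For a normal compact variety $X$, we have $\HBC(X)=H^1(X,\mathcal{PH}_X)$, where $\mathcal{PH}_X$ is the sheaf of real parts of holomorphic functions. Equivalently, this is the space of real $(1,1)$-forms with local potentials modulo $dd^c$ of smooth functions (see~\cite[\S 3]{HP16}). Let $N(X)\subseteq\HBC(X)$ be the span of the classes of line bundles, and let $\rho(X)=\dim N(X)$.

\begin{lemma}\label{lem:injective}
If $g\colon X'\to X$ is a surjective morphism of normal compact varieties with connected fibers, then $g^*\colon\HBC(X)\to\HBC(X')$ is injective.
\end{lemma}

\begin{proof}
By the Leray spectral sequence, it suffices to check that $g_*\mathcal{PH}_{X'}=\mathcal{PH}_X$. A section $u$ of $\mathcal{PH}_{X'}$ near a fiber $F$ is constant on $F$, say zero. At each point of $F$, it is the real part of a unique holomorphic germ vanishing on $F$. These germs glue to a holomorphic function near $F$, which descends to $X$.
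\end{proof}

\begin{lemma}\label{lem:nonprojective}
Let $X$ be a non-projective normal compact K\"ahler variety.
\begin{enumerate}
\item The subspace $N(X)$ contains no K\"ahler class. In particular, $\rho(X)<\hBC(X)$.
\item If $X$ is $\qq$-factorial, then $H^0(Y,\Omega_Y^2)\neq0$ for every resolution $\pi\colon Y\to X$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a real combination of line bundles is a K\"ahler class, then so is a nearby rational combination. Then $X$ has a positive line bundle, and it is projective by Grauert's form of the Kodaira embedding theorem~\cite{Gra62}. This proves (1).

If $H^0(Y,\Omega^2_Y)=0$, then $Y$ is projective and divisors span $H^{1,1}(Y,\rr)$. For a K\"ahler form $\omega$ on $X$, we can thus write $\pi^*[\omega]=[\pi^*D+E]$ with $\rr$-divisors $D$ and $E$, where $E$ is $\pi$-exceptional. An exceptional divisor which has degree zero on all contracted curves vanishes, by the negativity lemma (\cite[Lemma 3.39]{KM98}, \cite[Lemma 1.3]{Wan21}). So $E=0$, and $[\omega]=[D]$ by Lemma~\ref{lem:injective}. This contradicts (1).
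\end{proof}

\begin{lemma}\label{lem:surface}
Let $Z$ be a smooth minimal compact K\"ahler surface whose meromorphic functions are constant. Then there is a bimeromorphic morphism $\mu\colon Z\to W$ onto a surface with no compact curves, such that either $W=Z$ is a torus, or $W$ is a K3 surface with at worst Du Val singularities and $\hBC(W)\geq 1$.
\end{lemma}

\begin{proof}
By the classification of surfaces~\cite[Chapter VI]{BHPV04}, $Z$ is a torus without curves or a K3 surface. In the second case, a non-zero effective divisor $D$ with $D^2\geq0$ would move in a pencil, by Riemann--Roch. Hence the intersection form is negative definite on the group of divisors. So the curves of $Z$ form finitely many ADE configurations, and we let $\mu$ contract them all. As $W$ has rational singularities, $\HBC(W)$ is the orthogonal complement of these curves in $H^{1,1}(Z,\rr)$~\cite[Lemma 3.3]{HP16}. It is non-zero, because $H^{1,1}(Z,\rr)$ is not negative definite.
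\end{proof}

\subsection{Maximally rationally connected fibration}
In this subsection, we relate the MRC fibration to vector fields. The MRC fibration of a compact K\"ahler manifold $Y$ is an almost holomorphic fibration $Y\dashrightarrow Z$ whose general fibers are rationally connected, and whose very general fiber contains every rational curve that meets it (see~\cite{Cam04} and~\cite[Remark 6.10]{CH20}). It is unique up to bimeromorphic equivalence, and $Z$ can be taken to be a compact K\"ahler manifold. Rationally connected manifolds have no holomorphic forms of positive degree, so every holomorphic form on $Y$ is pulled back from $Z$. For a singular variety, one takes the MRC fibration of a resolution.

\begin{lemma}\label{lem:fields}
Let $X$ be a normal compact K\"ahler variety, and let $U\subseteq X$ be a smooth Zariski open subset whose complement has codimension at least two. A holomorphic vector field on $U$ which vanishes along a prime divisor is tangent to the fibers of the MRC fibration of $X$.
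\end{lemma}

\begin{proof}
The field extends to $X$ by normality. Its flow lifts to the functorial resolution $Y$ of $X$~\cite{Wlo09}, giving a vector field on $Y$ with a zero. By the theorem of Fujiki and Lieberman~\cite{Fuj78,Lie78}, such fields lie in the Lie algebra of a connected linear algebraic group $G$, whose action extends to a meromorphic map $\overline G\times Y\dashrightarrow Y$ for a projective compactification $\overline G$. Since $G$ is rational, the orbit closures are unirational. So the orbit of a very general point lies in a fiber of the MRC fibration.
\end{proof}

\subsection{Logarithmic forms}
Here we attach a $1$-form to each relation between classes of divisors.

\begin{definition}
A \emph{logarithmic $1$-form} on a compact K\"ahler manifold $Y$ is a meromorphic $1$-form which is locally the sum of a holomorphic form and $\sum_j c_j\,dz_j/z_j$. Here, the $z_j$ are local equations of distinct prime divisors $G_j$, and the \emph{residues} $c_j$ are constants. For a non-zero meromorphic $m$-form $\Phi$, we write $\dv\Phi$ for its divisor of zeros and poles as a section of the vector bundle $\Omega^m_Y$.
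\end{definition}

If $G=\sum c_jG_j$ is an $\rr$-divisor with $[G]=0$, then $G=dd^cu$ by the $\partial\bar\partial$-lemma. Locally, $u-\sum c_j\log|z_j|^2$ is pluriharmonic. Hence $\partial u$ is a logarithmic $1$-form with residue $c_j$ along $G_j$. Note that the product of a holomorphic form and any number of logarithmic $1$-forms has at most simple poles.

\subsection{Monge--Amp\`ere equations}
We will use the following three facts about a compact K\"ahler manifold $(Y,\kappa)$ of dimension $n$.
\begin{enumerate}
\item[(M1)] Every smooth volume form of total mass $\int_Y\kappa^n$ equals $(\kappa+dd^c\varphi)^n$ for a unique smooth $\varphi$ with $\kappa+dd^c\varphi>0$ and $\sup\varphi=0$~\cite{Yau78}.
\item[(M2)] If the densities of such volume forms converge in $L^q$ for some $q>1$, then the corresponding functions $\varphi$ converge uniformly (\cite{Kol03}; see also~\cite[Theorem C]{GZ12}).
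\item[(M3)] Let $\kappa_\eps=\kappa+dd^c\varphi_\eps$ be K\"ahler forms with $\varphi_\eps\to\varphi_0$ uniformly, and let $\kappa_0=\kappa+dd^c\varphi_0$. If $T_\eps\to T$ are weakly convergent closed positive $(1,1)$-currents, then $T_\eps\wedge\kappa_\eps^{n-1}\to T\wedge\kappa_0^{n-1}$ weakly. The measure $\kappa\wedge\kappa_0^{n-1}$ has no mass on proper analytic subsets of $Y$. For a smooth prime divisor $D$, the measure $D\wedge\kappa_0^{n-1}=(\kappa_0|_D)^{n-1}$ has no mass on proper analytic subsets of $D$ (\cite{BT82}; see~\cite[III, \S 3]{Dem12}).
\end{enumerate}

\section{The complexity and holomorphic forms}\label{sec:forms}

In this section, we prove Theorem~\ref{thm:forms} and describe the case of equality. Let $(X,B)$ be as in Theorem~\ref{thm:main} and let $n=\dim X$. Write $B=\sum_{i=1}^k b_iB_i$ with distinct prime divisors $B_i$ and $0<b_i\leq1$. Let $V\subseteq N(X)$ be the span of the $[B_i]$, so that $r=\dim V$.

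Fix a K\"ahler form $\omega$ on $X$ and a log resolution $\pi\colon Y\to X$ of $(X,B)$. Write
\[
K_Y+\Delta=\pi^*(K_X+B),\qquad \Delta=\sum a_iD_i,\qquad a_i\leq 1.
\]
Here $D_i$ is the strict transform of $B_i$ and $a_i=b_i$ for $i\leq k$, and the other $D_i$ are $\pi$-exceptional. For a divisor $D$ on $Y$, set $\deg D=D\cdot(\pi^*\omega)^{n-1}$. Exceptional divisors have degree zero, and all other prime divisors have positive degree. Put $d_i=\deg D_i$.

\begin{lemma}\label{lem:degree}
Let $\Phi$ be a non-zero meromorphic $m$-form on $Y$ and let $P\subseteq\{1,\dots,k\}$. Assume that each $D_i$ with $i\in P$ is a pole of some logarithmic $1$-form $\eta$ with $\eta\wedge\Phi=0$. Then
\[
\deg\dv\Phi+\sum_{i\in P}b_id_i\leq0.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the metrics.}
Fix a K\"ahler form $\kappa$ on $Y$ and $\delta>0$. As $-(K_Y+\Delta)$ is nef, the class $-(K_Y+t\Delta)+\delta[\kappa]$ contains a K\"ahler form $\gamma$ for every $t<1$ close enough to $1$. Fix such a $t$. Let $s_i$ be a section defining $D_i$, and choose a smooth metric on $\mathcal O_Y(D_i)$ with Chern form $\theta_i$. For $0<\eps<1$, put
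\[
\theta_{i,\eps}=\theta_i+dd^c\log(|s_i|^2+\eps).
\]
The form $\gamma-\delta\kappa+t\sum a_i\theta_i$ represents $c_1(Y)$, so it is the Ricci form of a volume form $dV$. By (M1), there are K\"ahler forms $\kappa_\eps=\kappa+dd^c\varphi_\eps$ such that $\kappa_\eps^n$ is a constant multiple of $\prod(|s_i|^2+\eps)^{-ta_i}dV$. They satisfy
\begin{equation}\label{eq:ricci}
\Ric\kappa_\eps=\gamma-\delta\kappa+t\sum a_i\theta_{i,\eps}.
\end{equation}
Since $a_i\leq1$ and $\sum D_i$ has simple normal crossings, the densities converge in $L^q$ for $1<q<1/t$ as $\eps\to0$, by dominated convergence. By (M2), the $\varphi_\eps$ converge uniformly, so (M3) applies.

\smallskip
\emph{Step 2: the Bochner formula.}
Away from the zeros and poles of $\Phi$, let $R_\eps$ be the pointwise linear map from real $(1,1)$-forms to real $(n,n)$-forms determined by
\[
R_\eps(\sqrt{-1}\,\xi\wedge\bar\xi)=\Bigl(|\xi|^2-\frac{|\xi\wedge\Phi|^2}{|\Phi|^2}\Bigr)\frac{\kappa_\eps^n}{n}
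\]
for $(1,0)$-forms $\xi$. The norms are those of $\kappa_\eps$, so that $\sqrt{-1}\,\xi\wedge\bar\xi\wedge\kappa_\eps^{n-1}=|\xi|^2\kappa_\eps^n/n$. As $|\xi\wedge\Phi|\leq|\xi||\Phi|$, we have
\begin{equation}\label{eq:sandwich}
0\leq R_\eps(\theta)\leq\theta\wedge\kappa_\eps^{n-1}\qquad\text{whenever }\theta\geq0.
\end{equation}

The line bundle $\mathcal O_Y(\dv\Phi)$ is a saturated subsheaf of $\Omega_Y^m$. By the Chern--Weil formula for subsheaves~\cite[V, \S 8]{Kob87}, its $\kappa$-degree is at most the integral, against $\kappa_\eps^n/n$, of the mean curvature of $\Omega^m_Y$ in the direction of $\Phi$. Write $\Ric\kappa_\eps=\sqrt{-1}\sum\lambda_l\,\zeta_l\wedge\bar\zeta_l$ and $\Phi=\sum_{|J|=m}\Phi_J\zeta_J$ in a unitary coframe. The mean curvature acts on $\zeta_J$ by $-\sum_{l\in J}\lambda_l$, and $\sum_{J\ni l}|\Phi_J|^2=|\Phi|^2-|\zeta_l\wedge\Phi|^2$. Together with~\eqref{eq:ricci} and~\eqref{eq:sandwich}, this gives
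\begin{equation}\label{eq:bochner}
\dv\Phi\cdot\kappa^{n-1}\leq-\int_YR_\eps(\Ric\kappa_\eps)\leq\delta\int_Y\kappa^n-t\sum a_i\int_YR_\eps(\theta_{i,\eps}).
\end{equation}

\smallskip
\emph{Step 3: the boundary terms.}
We claim that, as $\eps\to0$,
\begin{equation}\label{eq:limit}
o(1)\leq\int_YR_\eps(\theta_{i,\eps})\leq D_i\cdot\kappa^{n-1}+o(1),
\end{equation}
and that the integral tends to $D_i\cdot\kappa^{n-1}$ if $i\in P$. We drop the index $i$. With $u=\log|s|^2$ and $\chi_\eps=\eps/(|s|^2+\eps)$, differentiation gives
\[
\theta_\eps=\chi_\eps\theta+\beta_\eps,\qquad
\beta_\eps=\chi_\eps(1-\chi_\eps)\frac{\sqrt{-1}}{2\pi}\,\partial u\wedge\bar\partial u\geq0.
\]
The functions $\chi_\eps$ decrease to the indicator function of $D$. For fixed $\eps'>0$, (M3) gives $\limsup_{\eps\to0}\int\chi_\eps\,\kappa\wedge\kappa_\eps^{n-1}\leq\int\chi_{\eps'}\,\kappa\wedge\kappa_0^{n-1}$. Letting $\eps'\to0$, we get
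\begin{equation}\label{eq:error}
\int_Y\chi_\eps\,\kappa\wedge\kappa_\eps^{n-1}\longrightarrow0.
\end{equation}
Choose $M$ with $-M\kappa\leq\theta\leq M\kappa$. By~\eqref{eq:sandwich} and~\eqref{eq:error}, both $R_\eps(\chi_\eps\theta)$ and $\chi_\eps\theta\wedge\kappa_\eps^{n-1}$ tend to zero in total variation. So it suffices to prove the claim with $\beta_\eps$ in place of $\theta_\eps$. Applying (M3) to the positive forms $\theta_\eps+M\kappa\to D+M\kappa$, we also see that $\beta_\eps\wedge\kappa_\eps^{n-1}$ converges weakly to $(\kappa_0|_D)^{n-1}$. This measure has mass $D\cdot\kappa^{n-1}$, so~\eqref{eq:limit} follows from~\eqref{eq:sandwich}.

Now let $i\in P$, and scale $\eta$ to have residue one along $D$. Let $\Sigma$ be the union of the other poles of $\eta$. Then $\partial u-\eta$ is smooth on $Y\setminus\Sigma$, and
\[
|\partial u\wedge\Phi|=|(\partial u-\eta)\wedge\Phi|\leq|\partial u-\eta|\,|\Phi|.
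\]
Let $\tau\colon Y\to[0,1]$ be continuous and equal to one near $\Sigma$. On the support of $1-\tau$, the form $\sqrt{-1}(\partial u-\eta)\wedge\overline{(\partial u-\eta)}$ is bounded by a multiple of $\kappa$. Hence there is a constant $M_\tau$, independent of $\eps$, such that
\[
0\leq\beta_\eps\wedge\kappa_\eps^{n-1}-R_\eps(\beta_\eps)\leq\tau\,\beta_\eps\wedge\kappa_\eps^{n-1}+M_\tau\,\chi_\eps\,\kappa\wedge\kappa_\eps^{n-1}.
\]
The integral of the right-hand side tends to $\int_D\tau\,(\kappa_0|_D)^{n-1}$. Since $D\cap\Sigma$ has no mass, we can make this arbitrarily small by the choice of $\tau$. The claim follows.

Finally, let $\eps\to0$ in~\eqref{eq:bochner}, then $t\to1$, and then $\delta\to0$. We obtain
\[
\Bigl(\dv\Phi+\sum_{i\in P}b_iD_i+\sum_{a_i<0}a_iD_i\Bigr)\cdot\kappa^{n-1}\leq0
\]
for every K\"ahler form $\kappa$. The divisors with $a_i<0$ are $\pi$-exceptional, so the lemma follows by letting $[\kappa]$ tend to $\pi^*[\omega]$.
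\end{proof}

The next statement contains Theorem~\ref{thm:forms}, since all resolutions of $X$ have the same holomorphic forms.

\begin{theorem}\label{thm:precise}
Let $\sigma$ be a non-zero holomorphic $p$-form on $Y$. Then $|B|\leq n+r-p$. If equality holds, then there are disjoint sets $A,C\subseteq\{1,\dots,k\}$ and logarithmic $1$-forms $\eta_c$ on $Y$, for $c\in C$, such that:
\begin{enumerate}
\item the classes $[B_a]$ with $a\in A$ form a basis of $V$, and $\#C=n-p$;
\item the non-exceptional poles of $\eta_c$ are among the $D_i$ with $i\in A\cup\{c\}$; and
\item the $n$-form $\Phi=\sigma\wedge\bigwedge_{c\in C}\eta_c$ is non-zero, and $\pi_*\dv\Phi=-\sum_{i\in A\cup C}B_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Number the components so that $0<d_1\leq\dots\leq d_k$. Let $A$ be the set of those $j$ for which $[B_j]$ is not in the span of $[B_1],\dots,[B_{j-1}]$. The corresponding classes form a basis of $V$. For $j\notin A$, there is a relation $[B_j]=\sum_{a\in A,\,a<j}\lambda_{ja}[B_a]$. Let $\eta_j$ be the logarithmic $1$-form attached to $\pi^*(B_j-\sum\lambda_{ja}B_a)$.

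Set $\Phi_0=\sigma$, and define inductively
\[
\Phi_j=\begin{cases}\Phi_{j-1}\wedge\eta_j&\text{if $j\notin A$ and this product is non-zero,}\\ \Phi_{j-1}&\text{otherwise.}\end{cases}
\]
Let $C$ be the set of indices for which the first case occurs. As $\Phi_k\neq0$, we have $\#C\leq n-p$. Put $e_i=1$ for $i\in A\cup C$ and $e_i=0$ otherwise. We claim that
\[
S_j:=\sum_{i\leq j}(e_i-b_i)d_i\geq0\qquad\text{for all }j.
\]

Let $P$ be the set of $i\leq j$ such that $D_i$ is a pole of some $\eta_l$ with $l\leq j$. By construction, $\eta_l\wedge\Phi_j=0$ for all these $\eta_l$, so Lemma~\ref{lem:degree} applies to $\Phi_j$ and $P$. Moreover, the non-exceptional poles of $\Phi_j$ are simple, and they are among the $D_i$ with $i\in P\cap(A\cup C)$. Therefore
\[
-\sum_{i\in P}e_id_i\leq\deg\dv\Phi_j\leq-\sum_{i\in P}b_id_i.
\]
An index $i\leq j$ outside $P$ lies in $A$, so it satisfies $e_i=1\geq b_i$. This proves the claim.

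Summation by parts, with the convention $1/d_{k+1}=0$, now gives
\[
r+\#C-|B|=\sum_{i=1}^k(e_i-b_i)=\sum_{j=1}^kS_j\Bigl(\frac1{d_j}-\frac1{d_{j+1}}\Bigr)\geq0.
\]
Thus $|B|\leq r+\#C\leq n+r-p$.

If equality holds, then $\#C=n-p$ and $S_k=0$. So $\Phi=\Phi_k$ is an $n$-form, and $\dv\Phi$ is a canonical divisor of $Y$. The divisor $\dv\Phi+\sum_{i\leq k} e_iD_i$ has degree $\deg(K_Y+\Delta)+S_k\leq0$, and its push-forward to $X$ is effective. Hence this push-forward is zero, which is (3).
\end{proof}

\section{The Bott--Chern complexity}

In this section, we deduce the main theorem from the case $p=2$ of Theorem~\ref{thm:precise}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We keep the notation of Section~\ref{sec:forms}. Let $Z$ be a smooth K\"ahler model of the base of the MRC fibration, chosen to be minimal if it is a surface. We choose $Y$ so that the MRC fibration is a morphism $f\colon Y\to Z$.

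Assume that $X$ is not projective. By Lemma~\ref{lem:nonprojective}, there is a non-zero holomorphic $2$-form $\sigma$ on $Y$, and $r\leq\rho(X)\leq\hBC(X)-1$. By Theorem~\ref{thm:precise},
\[
\cBC(X,B)\geq n+r+1-|B|\geq3.
\]
This proves (1).

Assume in addition that $\cBC(X,B)=3$. Then $V=N(X)$ is a hyperplane in $\HBC(X)$, and equality holds in Theorem~\ref{thm:precise}. Take $A$, $C$, $\eta_c$, and $\Phi$ as in that theorem, and put $\Gamma=\sum_{i\in A\cup C}B_i$. Let $U\subseteq X$ be the open set over which $\pi$ is an isomorphism and on which the support of $B$ is smooth. Its complement has codimension at least two. We also regard $U$ as a subset of $Y$.

\smallskip
\emph{Step 1: $Z$ is a surface.}
The form $\Phi$ generates $\Omega^n_U(\log\Gamma)$, so contraction with $\Phi$ is an isomorphism $T_U(-\log\Gamma)\to\Omega_U^{n-1}(\log\Gamma)$. Hence, for $c\in C$, there is a holomorphic vector field $v_c$ on $U$, tangent to $\Gamma$, such that
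\[
\iota_{v_c}\Phi=\sigma\wedge\bigwedge_{c'\in C\setminus\{c\}}\eta_{c'}.
\]
Taking the product with $\eta_{c'}$ shows that $\eta_{c'}(v_c)=\pm\delta_{cc'}$. So these $n-2$ fields are linearly independent at a general point. The right-hand side has no pole along $B_c$, while $\Phi$ has one. Thus $v_c$ vanishes along $B_c$. By Lemma~\ref{lem:fields}, the $v_c$ are tangent to the fibers of $f$, and so $\dim Z\leq2$. As $\sigma$ is pulled back from $Z$, we have $\dim Z=2$, and the $v_c$ span $\ker df$ at a general point.

Let $z$ be a local equation of a component of $\Gamma$. Then $\Phi=\sigma\wedge(\frac{dz}{z}\wedge\psi_1+\psi_2)$ with $\psi_1,\psi_2$ holomorphic. Since $\Phi$ has a pole there,
\begin{equation}\label{eq:horizontal}
dz\wedge\sigma\ \text{ does not vanish identically along }\{z=0\}.
\end{equation}
In particular, every component of $\Gamma$ dominates $Z$.

\smallskip
\emph{Step 2: $V$ contains no non-zero vertical class.}
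More precisely, let $\nu\in V$ and suppose that
\[
\pi^*\nu=[f^*\alpha]+[E],
\]
where $\alpha$ is a smooth closed real $(1,1)$-form on $Z$, and $E$ is an $\rr$-divisor each of whose components is $\pi$-exceptional or does not dominate $Z$. We claim that $\nu=0$.

Write $\nu=[G]$ with $G=\sum_{a\in A}\lambda_aB_a$. Solve $dd^cu=\pi^*G-E-f^*\alpha$ on $Y$, and put $\xi=\partial u$. Locally, $\xi$ is the sum of a smooth form and a logarithmic form whose residues are the coefficients of $\pi^*G-E$.

The local flow of $v_c$ preserves $f$. Hence $v_c$ is tangent to every prime divisor $D$ which meets $U$ and does not dominate $Z$, because $D$ is a component of $f^{-1}(f(D))$. It is also tangent to $\Gamma$. So the function $\xi(v_c)$ is smooth on $U$. It is holomorphic, since away from the poles $\bar\partial\xi$ is a multiple of $f^*\alpha$, and $\iota_{v_c}f^*\alpha=0$. As $X$ is normal and compact, $\xi(v_c)$ is constant. At a general point of $B_c$, the form $\xi$ is smooth and $v_c$ vanishes. Thus $\xi(v_c)=0$ for all $c\in C$.

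This means that $\xi$ annihilates $\ker df$ at a general point, so $\xi\wedge\sigma=0$. Multiplying by a local equation $z$ of $B_a$, we find that $\lambda_a\,dz\wedge\sigma$ vanishes along $B_a$. By~\eqref{eq:horizontal}, we get $\lambda_a=0$ for all $a\in A$. The claim follows.

\smallskip
\emph{Step 3: the morphism to $W$.}
The class of a prime divisor of $X$ lies in $N(X)=V$, and it is non-zero because $X$ is K\"ahler. By Step 2, every prime divisor of $X$ dominates $Z$. A non-constant meromorphic function on $Z$ would pull back to a function on $X$ whose polar divisor is non-zero and does not dominate $Z$. So there is no such function, and Lemma~\ref{lem:surface} gives a contraction $\mu\colon Z\to W$ onto a surface without compact curves.

The fibers of $\pi$ are connected and projective, so any two points of a fiber are joined by a chain of compact curves. Hence $\mu\circ f$ is constant on these fibers. As $X$ is normal, it descends to a morphism $g\colon X\to W$, which is surjective with connected fibers and represents the MRC fibration.

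By Lemma~\ref{lem:injective} and Step 2, the map
\[
g^*\colon\HBC(W)\longrightarrow\HBC(X)/V\simeq\rr
\]
is injective. It vanishes on $N(W)$, since $V=N(X)$. Thus $\rho(W)=0$ and $\hBC(W)\leq1$. A two-dimensional torus has $h^{1,1}=4$, and a smooth K3 surface has $h^{1,1}=20$. By Lemma~\ref{lem:surface}, $W$ is therefore a singular K3 surface with $\hBC(W)=1$. It contains no curves, so it is not projective.
\end{proof}

\begin{remark}\label{rem:toric}
The description of the fibers in~\cite[Theorem 4.1]{HMY25} now follows, as it does there, from~\cite[Theorem 1.2]{BMSZ18}. That theorem concerns a projective log canonical pair $(F,B_F)$ with $-(K_F+B_F)$ nef. It says that $F$ is toric if $B_F\geq\sum b_iS_i$, where the $S_i$ are non-zero effective Weil divisors of rank $r'$ modulo algebraic equivalence, the $b_i$ are positive, and $\dim F+r'-\sum b_i<1$.

Let $F$ be a general fiber of $g$. We have $\HBC(X)=V\oplus g^*\HBC(W)$, so $[\omega|_F]\in N(F)$, and $F$ is projective by Lemma~\ref{lem:nonprojective}.(1). Every $B_i$ dominates $W$, so the divisors $S_i=B_i|_F$ are non-zero. They satisfy $\dim F+r'-\sum b_i\leq n-2+r-|B|=0$. Hence $F$ is toric.

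The same holds for the general fiber of $X'\to W$, for any $\qq$-factorial dlt modification $X'\to X$. Indeed, each exceptional divisor dominating $W$ adds one to the sum of the coefficients and at most one to the rank. So the small modification in~\cite[Theorem 4.1]{HMY25} can be taken to be the identity.
\end{remark}

\section{Examples}

We close by noting that both bounds are attained in every dimension where they apply.

\begin{example}
Let $T$ be a compact complex torus of dimension $p$ and let $X=T\times\pp^m$ with $m\geq1$. Let $B$ be the pull-back of the sum of the $m+1$ coordinate hyperplanes. Then $(X,B)$ is log canonical, $K_X+B\sim0$, and $r=1$. The manifold $X$ carries a non-zero holomorphic $p$-form, and $\dim X+r-|B|=p$. So equality holds in Theorem~\ref{thm:forms}, as it does for $(T,0)$.
\end{example}

\begin{example}
Non-projective singular K3 surfaces $W$ with $\hBC(W)=1$ are constructed in~\cite[\S 5]{HMY25}. They satisfy $\cBC(W,0)=3$. Let $X=W\times\pp^m$, with $B$ as in the previous example. Then $\hBC(X)=2$, so $\cBC(X,B)=3$. The fields $v_c$ generate the action of the diagonal torus on $\pp^m$, and $g$ is the first projection.
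\end{example}

\end{document}
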